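# Exact non-power-law scaling at the Aubry–André localisation transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the curvature $\Gamma$ of the lowest band of the Aubry–André model vanishes at the localisation transition. For almost every incommensurate ratio $\beta$, we prove that $\log(1/\Gamma)$ is asymptotic to an explicit sum over the continued fraction terms of $\beta$. Each term is weighted by one fixed function of the ratio of its length scale to the correlation length $\xi$. At the critical point, we prove the corresponding formula for every $\beta$, without assuming that the terms are large. It follows that the dynamical exponent is almost surely infinite. The law $\log(1/\Gamma)\simeq(48G/\pi^3)\log\xi\log\log\xi$ predicted by Yeo and Crowley holds in measure, but fails as a pointwise limit for almost every $\beta$. The proofs replace the approximate renormalisation step by an exact operator identity.

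## I. Introduction

A quasiperiodic chain has no largest microscopic length: every good rational approximation of its incommensurate ratio supplies a new one. Its critical behaviour therefore need not settle into power laws. The standard example is the Aubry–André model [1],

$$H=U+U^\dagger+\mu(V+V^\dagger),\qquad (U\psi)_j=\psi_{j+1},\qquad (V\psi)_j=e(\theta+\beta j)\psi_j, \tag{1}$$

where $e(x)=e^{2\pi ix}$ and $\mu=\lambda/2$. We have reversed the overall sign, so the ground state is the highest eigenstate; we still call its band the lowest. The transition occurs at $\lambda=2$. For $\lambda<2$, the correlation length is $\xi=1/\log(2/\lambda)$.

Write $\beta=[0;n_1,n_2,\dots]$, with approximants $M_k/N_k$ and $N_0=1$. For the approximant $M_K/N_K$ and $\theta=0$, let $\Delta_K$ be the width of the lowest band $E(q)$, and let $\Gamma_K=|E''(0)|/2$ be its curvature. The order parameter $\Gamma$, which is the superfluid stiffness of free bosons, will mean any limit point of $\Gamma_K$ as $K\to\infty$.

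Szabó and Schneider [2] found numerically that $\Gamma$ does not follow the conventional law $\Gamma\sim\xi^{2-z}$. They explained this with a semiclassical renormalisation group [3], in which a large term $n_k$ reduces energies by about $e^{-1.166n_k}$. Yeo and Crowley [4] combined this rule, whose constant is $4G/\pi$ with $G$ Catalan's constant, with the statistics of continued fractions. They predicted the law quoted in the abstract, up to heavy-tailed corrections. Both arguments use a step that is controlled only for large terms, whereas a typical expansion is full of small ones. The rigorous renormalisation of Helffer and Sjöstrand [5] requires all terms to be large, which confines $\beta$ to a null set.

In this paper, we remove that restriction and also find the dependence on $\xi$. Throughout, $C$, $c$ and the constants in $O(\cdot)$ are absolute. Define

$$A_k=\sum_{j=1}^k n_j,\qquad \mathcal E_k=\sum_{j=1}^k\log^2(1+n_j),$$

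$$S(\nu)=\int_0^1\operatorname{arcosh}(1+2\nu\sin^2\pi y)\,dy=\frac4\pi\int_0^{\sqrt\nu}\frac{\arctan t}{t}\,dt. \tag{2}$$

The two integrals agree by differentiation in $\sqrt\nu$, and $S(1)=4G/\pi$.

**Theorem 1.** *Let $\lambda=2$. For every $\beta$ and $K\ge1$, both $\log(1/\Gamma_K)$ and $\log(1/\Delta_K)$ equal*

$$\frac{4G}{\pi}A_K+O(\mathcal E_K).$$

*No band is narrower than $\exp[-(4G/\pi)A_K-C\mathcal E_K]$.*

**Theorem 2.** *Suppose that $A_k\le(\log N_k)^{4/3}$ for all large $k$, as is true for almost every $\beta$. Let $k_\xi$ be the least $k$ with $N_k>\xi\log\xi$, and let $n_*=\max_{k\le k_\xi}n_k$. For $\xi\ge\xi_0(\beta)$ and $K\ge K_0(\beta,\xi)$,*

$$\log\frac1{\Gamma_K}=\mathcal S(\xi)+O\!\left(\mathcal E_{k_\xi}+\sqrt{n_*\log\xi}\right),\qquad \mathcal S(\xi)=\sum_{k\ge0}n_{k+1}\,S\!\left(e^{-N_k/\xi}\right). \tag{3}$$

Section II constructs an effective Hamiltonian for each length scale. Section III proves the theorems, and Sec. IV applies them to typical $\beta$. Technical estimates are proved in the appendices.

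## II. Structure of the ground state

### A. Curvature and determinants

Until Sec. IV, the ratio in (1) is the approximant $M_K/N_K$, which we again call $\beta$. Put $\omega=e(\beta)$, $\delta_k=|N_k\beta-M_k|$ and $h_k=N_k\delta_k$. For real $x$, let $\|x\|$ be the distance to the nearest integer. For $k<K$,

$$\tfrac12\le N_{k+1}\delta_k\le1,\qquad n_{k+1}\le 1/h_k\le n_{k+1}+2.$$

For $k\le K$, any $N_k$ consecutive points $x+j\beta$ are $1/(2N_k)$-separated modulo 1. Each lies within $\delta_k\le1/N_k$ of its own point of a grid of spacing $1/N_k$. Hence one of them is within $2/N_k$ of any given point.

The influence of shorter scales on scale $k$ is measured by

$$\ell_k=1+\sum_{j=1}^k(N_j/N_k)^{1/2}\log(1+n_j).$$

We have $\ell_k\le C\log 2N_k$, and $\ell_t\le(N_k/N_t)^{1/2}\ell_k$ for $t\le k$. Since $N_{k+2}\ge2N_k$, the Cauchy–Schwarz inequality gives

$$\log N_t+\ell_t+\sum_{k<t}\ell_k\log(1+n_{k+1})\le C\mathcal E_t\qquad(t\ge1). \tag{4}$$

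Let $d_m(x)$ be the determinant of $E-H$ on the sites $1,\dots,m$ at $\theta=x$. By Chambers' formula [6], the Bloch matrix has characteristic polynomial

$$P(E)-2\cos N_Kq-2\mu^{N_K}\cos2\pi N_K\theta .$$

Differentiating it in $E$ gives $P'(E)=\sum_{j=1}^{N_K}d_{N_K-1}(j\beta)$.

The ground state $u$ at $\theta=q=0$, of energy $E_0$, is positive and periodic. Put $r_l=1/(u_lu_{l+1})$. Constructing the solution that vanishes at site $i$ gives, at $E=E_0$,

$$d_{j-i-1}(i\beta)=u_iu_j\sum_{l=i}^{j-1}r_l. \tag{5}$$

With $\langle\cdot\rangle$ denoting the average over sites, it follows that

$$1/\Gamma_K=P'(E_0)/N_K^2=\langle u^2\rangle\langle r\rangle. \tag{6}$$

### B. An exact renormalisation identity

Define polynomials by $p_0=1$, $p_1=E$ and

$$p_{m+1}=Ep_m-(1-\omega^{-m})(1-\mu^2\omega^m)\,p_{m-1}. \tag{7}$$

At $\lambda=2$, these belong to the half-line Jacobi matrix of the chiral gauge [7], used recently by Qu and Wang [8] and by Li and You [9]. We claim no novelty for the critical case of the identity below.

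Let $W=VU^{-1}$, so that $UW=\omega WU$. Put $X_j=1+\mu\omega^jW$ and $Y_j=X_j^\dagger$. Then $H=X_0U+Y_{-1}U^{-1}$.

**Proposition 1.** *With Gaussian binomial coefficients in the base $\omega^{-1}$,*

$$p_m(H)=\sum_{l=0}^m\begin{bmatrix}m\\ l\end{bmatrix}X_0\cdots X_{m-l-1}\,Y_{-1}\cdots Y_{-l}\,U^{m-2l}. \tag{8}$$

*Proof.* The cases $m=0,1$ are clear. Multiply (8) on the right by $H$ and compare the coefficients of $U^{m+1-2l}$ in (7). For $l=0$ and $l=m+1$ they agree at once. Otherwise, put $i=m+1-l$, $a=\omega^{-i}$ and $b=\omega^{-l}$. For generic $\omega$, cancelling common factors reduces the claim to

$$(1-a)X_{i-l-1}Y_{-l}+(1-b)X_{i-1}Y_{i-l}-(1-ab)X_{i-1}Y_{-l}=(1-a)(1-b)(1-\mu^2\omega^m).$$

On the left, the terms in $W$ and in $W^{-1}$ cancel, and the remaining terms give the right side. All coefficients are polynomials in $\omega^{\pm1}$, so (8) holds for every $\omega$. ∎

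The operator $p_m(H)$ has range at most $m$. The extreme monomials of its $l=0$ and $l=m$ terms are $U^{\pm m}$ and $\mu^mV^{\pm m}$. For $m=N=N_k$, they form

$$T_\nu=U^N+U^{-N}+\nu(V^N+V^{-N}),\qquad \nu=\nu_k:=e^{-N_k/\xi}.$$

This is an Aubry–André Hamiltonian with lattice spacing $N$, whose potential has a period of $1/h_k$ renormalised sites. The other terms are small when $n_{k+1}$ is large.

**Proposition 2.** *Let $k<K$, $N=N_k$ and $h_k\ell_k\le c$. For every $\theta$:*

*(a) $\|p_N(H)-T_{\nu_k}\|\le Ch_k\log2N$.*

*(b) $\|p_N(H)-T_1\|\le Ch_k\ell_k$ if $\lambda=2$, or if $\xi\ge3$ and $N_{k+1}\le\xi/\log^2\xi$.*

The proof is in Appendix B. A bound on $\|p_N(H)\|$ at $\lambda=2$, with logarithmic losses in $N$, appears in Ref. [9]. Removing the logarithm in (b) is essential here, since for typical $\beta$ the terms $n_{k+1}\ll\log N_k$ supply the leading order of (3).

### C. Growth of solutions

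**Proposition 3.** *Let $\lambda\le2$, $1\le t\le K$ and $m<N_t$, and let $E$ be in the spectrum. Put $\mathcal D_t=\exp[(4G/\pi)A_t+C\mathcal E_t]$. Then $|d_m(x)|\le\mathcal D_t$ for real $x$, and the $b$th Fourier coefficient of $d_m$ has modulus at most $\mathcal D_t\mu^{|b|}$.*

*Proof.* Put

$$\sigma_m=\prod_{j=1}^m|1-\omega^j|,\qquad F_m=\frac{p_m(E)}{\prod_{j=1}^m(1-\omega^j)}.$$

The binomial coefficients in (8) have modulus $\sigma_m/(\sigma_l\sigma_{m-l})$. By the $q$-binomial theorem, the norm of each product of $X$'s and $Y$'s is at most the sum of these moduli. Since $|p_m(E)|\le\|p_m(H)\|$,

$$|F_m|\le(m+1)^2\max_l\frac{\sigma_m}{(\sigma_l\sigma_{m-l})^2}.$$

Let $\Lambda(x)=-\int_0^x\log|2\sin\pi y|\,dy$, which is odd and has period 1. Lemma A3 states that

$$\log\sigma_m=-\sum_{k<t}n_{k+1}\Lambda(m\delta_k)+O(\mathcal E_t).$$

Thus scale $k$ contributes $n_{k+1}[2\Lambda(x)+2\Lambda(y)-\Lambda(x+y)]$ to the logarithm of the bound, where $x=l\delta_k$ and $y=(m-l)\delta_k$. At fixed $x+y$, differentiation shows that the bracket is largest for some $x\equiv y \pmod 1$. There it equals $2\int_0^x\log|\cot\pi v|\,dv\le2G/\pi$. Hence

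$$|F_m|\le\exp[(2G/\pi)A_t+C\mathcal E_t]. \tag{9}$$

To relate $d_m$ to $F_m$, take $\beta$ irrational for a moment and form the formal series $F(s)=\sum F_ms^m$. Let $\bar F$ have the conjugate coefficients. Put $s=e(x)/\mu$, $s_j=\omega^js$, $\pi_0=1$ and $\pi_j=-s_j\pi_{j-1}$. By (7),

$$\psi_j=F(s_j)/\pi_{j-1},\qquad \tilde\psi_j=\pi_j\bar F(s_j)$$

both solve $\psi_{j+1}+\psi_{j-1}+(\mu^2s_j+s_j^{-1})\psi_j=E\psi_j$, which is the eigenvalue equation.

Their Wronskian $F(\omega s)\bar F(s)-\omega s^2F(s)\bar F(\omega s)$ is invariant under $s\mapsto\omega s$, so it equals 1. Therefore $d_m=\psi_{m+1}\tilde\psi_0-\psi_0\tilde\psi_{m+1}$, and

$$\pi_md_m=F(\omega^{m+1}s)\bar F(s)+O(s^{2m+2}).$$

For $0\le b\le m$, the coefficient of $s^{-b}=\mu^be(-bx)$ in $d_m$ is thus bounded by $(m+1)\max_{i\le m}|F_i|^2$. By continuity, this also holds for our rational $\beta$. Since $d_m$ is real, (9) and (4) finish the proof. ∎

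Solving the Harper equation by such a series is in the spirit of Wiegmann and Zabrodin [10].

## III. Critical scaling near the superfluid–insulator transition

### A. Tunnelling on one length scale

Write $\|u\|_I$ for the $\ell^2$ norm of $u$ on an interval $I$.

**Lemma 1.** *Let $k<K$, $N=N_k$, $h=h_k$ and $0<\nu\le1$. Suppose that $\|p_N(H)-T_\nu\|\le\varepsilon$ for all $\theta$, where $h\le\varepsilon\le c$.*

*(a) Every interval $I$ of $8N_{k+1}$ sites contains an interval $I'$ of $8N_k$ sites such that*

$$\|u\|_{I'}\le\|u\|_I\exp\left[-\tfrac12n_{k+1}S(\nu)+C\sqrt\varepsilon/h\right].$$

*If $\nu=1$, then $\sqrt\varepsilon$ may be replaced by $\varepsilon\log(1/\varepsilon)$.*

*(b) For $E=E_0$, $k\ge1$, $m<N_{k+1}$ and real $x$,*

$$|d_m(x)|\le N\mathcal D_k\exp\left[n_{k+1}S(\nu)+C\sqrt\varepsilon/h\right].$$

*Proof.* Any real solution of $H\phi=E_0\phi$ satisfies $p_N(H)\phi=p_N(E_0)\phi$. Taking real parts gives

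$$\phi_{j+N}+\phi_{j-N}=(p-v_j)\phi_j-(R\phi)_j. \tag{10}$$

Here $p=\operatorname{Re}p_N(E_0)$ and $v_j=2\nu\cos2\pi N(\theta+j\beta)$. The operator $R$ has norm at most $\varepsilon$ and range at most $N$.

*The renormalised energy.* We first show that $p=2+2\nu+O(\varepsilon)$. The upper bound follows from the norm of $T_\nu$. The lower bound uses the positivity of $u$.

Let $L=\lfloor\varepsilon^{-1/2}\rfloor$. Choose an interval $J$ of $2LN$ sites near a maximum of $v$, on which $v_j\ge2\nu-C(Lh)^2\ge2\nu-C\varepsilon$. Suppose that $p-\min_Jv\le2\cos(\pi/L)$. For $j$ in the first half of $J$, multiply (10) at the site $j+bN$ by $\sin(\pi b/L)$ and sum over $0<b<L$. This gives

$$\sin(\pi/L)\,(u_j+u_{j+LN})\le\sum_{b=1}^{L-1}|(Ru)_{j+bN}|.$$

The right side involves $u$ only on $J$. Taking norms yields $\|u\|_J\le\frac12L^2\varepsilon\|u\|_J$, a contradiction. So $p\ge2+2\nu-C\varepsilon$.

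Let $\phi^{(b)}$ be the block of $\phi$ on $[bN,(b+1)N)$. Equation (10) now reads

$$\phi^{(b+1)}+\phi^{(b-1)}=(2+4\nu\sin^2\pi y_b)\,\phi^{(b)}+O\Big(\varepsilon\sum_{|i|\le1}\|\phi^{(b+i)}\|\Big), \tag{11}$$

where $y_b=y_0+bh$.

*(a)* We use Agmon's method [11]. The block norms $x_b=\|u^{(b)}\|$ satisfy

$$x_{b+1}+x_{b-1}\ge w_bx_b,\qquad w_b=2+4\nu\sin^2\pi y_b-C_1\varepsilon.$$

The interval $I$ contains a full period of $y_b$ between consecutive integers, with blocks to spare. Let $b_1\le b\le b_2$ be the part of this period where

$$\cosh\kappa_b:=1+2\nu\sin^2\pi y_b-C_2\varepsilon>1.$$

Choose $C_2$ so large that $2\cosh\kappa_b+C_3h\le w_b-\varepsilon$, where $C_3h$ bounds the change of $\cosh\kappa_b$ in one step. Set

$$\varphi_b=\min\Big(\sum_{b_1\le i<b}\kappa_i,\ \sum_{b\le i<b_2}\kappa_i\Big).$$

Multiply the inequality for $x_b$ by $e^{2\varphi_b}x_b$ and sum over $b_1\le b\le b_2$. Each bond contributes at most $\cosh\kappa_b\,(e^{2\varphi_b}x_b^2+e^{2\varphi_{b+1}}x_{b+1}^2)$, and the weight vanishes at both ends. Hence

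$$\varepsilon\sum_be^{2\varphi_b}x_b^2\le\|u\|_I^2.$$

Take for $I'$ eight blocks around the maximum of $\varphi$, where $\varphi_b\ge\frac12\sum_i\kappa_i-C$. (If there are fewer than eight, then $\sum_i\kappa_i\le C$ and any $I'$ will do.) Comparison with the integral (2) gives

$$\sum_i\kappa_i\ge[S(\nu)-C\sqrt\varepsilon]/h.$$

For $\nu=1$, the shift by $C_2\varepsilon$ changes the integrand by at most $C\min(\sqrt\varepsilon,\varepsilon/|\sin\pi y|)$. Its integral is $O(\varepsilon\log(1/\varepsilon))$. This proves (a).

*(b)* Take the solution with $\phi_j=d_{j-1}(x)$ for $j\ge1$ and $\phi_0=0$. Proposition 3 bounds it by $\mathcal D_k$ for $|j|\le N$. Now put

$$\kappa_b=\operatorname{arcosh}(1+2\nu\sin^2\pi y_b)+\sqrt\varepsilon,\qquad \chi_b=\sum_\pm\|\phi^{(b)}-e^{\mp\kappa_b}\phi^{(b-1)}\|.$$

Then $\|\phi^{(b)}\|+\|\phi^{(b-1)}\|\le C\chi_b/\kappa_b$. Since $\varepsilon$ is small, (11) bounds $\|\phi^{(b+1)}\|$ in the same way.

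Replacing the coefficient in (11) by $2\cosh\kappa_b$ costs $O(\sqrt\varepsilon\chi_b)$, and the error term of (11) is of the same order. So is the cost of the change $\kappa_{b+1}-\kappa_b=O(h)$. Thus $\chi_{b+1}\le e^{\kappa_b+C\sqrt\varepsilon}\chi_b$. Iterating over at most $1/h+2$ blocks proves (b). ∎

Part (a) can be nested. Suppose that for each $k<t$ it reduces the norm by a factor $e^{-g_k}$. The choice $g_k=0$ is always available, by taking any subinterval. Then each interval $I$ of $8N_t$ sites contains a bond with $r_l\ge e^{2\sum g_k}/\|u\|_I^2$. Dividing the chain into such intervals and applying the Cauchy–Schwarz inequality to (6) gives

$$\log(1/\Gamma_K)\ge2\sum_{k<t}g_k-2\log8N_t. \tag{12}$$

The small terms can therefore be skipped without disturbing the estimates for the large ones.

### B. The critical point: proof of Theorem 1

If $h_k\ell_k$ is small enough, apply Lemma 1(a) with $\nu=1$ and $\varepsilon=Ch_k\ell_k$, as Proposition 2(b) allows. Otherwise $n_{k+1}\le C\ell_k$, and we take $g_k=0$. In both cases,

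$$2g_k\ge(4G/\pi)\,n_{k+1}-C\ell_k\log(1+n_{k+1}). \tag{13}$$

By (4) and (12), this is the required lower bound on $\log(1/\Gamma_K)$.

Proposition 3 gives $|P'|\le N_K\mathcal D_K$ throughout the spectrum. With (6), this is the upper bound. Since $P$ runs from 0 to 4 on each band, it also gives the lower bound on all bandwidths.

Finally, the zeros $E^{(j)}$ of $P$ are real, and the largest is $E_0-\Delta_K$. Hence

$$P'(E_0)/4=\sum_j(E_0-E^{(j)})^{-1}\le N_K/\Delta_K,$$

which bounds $\Delta_K$ from above. ∎

For $\beta=[0;\overline n]$ with $n\ge2$, every limit point of $\log(1/\Delta_K)/\log N_K$ is therefore $(4G/\pi)\,n/\log n+O(\log n)$. This proves the large-$n$ exponent proposed in Ref. [2]. That paper also observed numerically that the lowest band scales as the narrowest one; Theorem 1 confirms this up to its error term.

### C. The extended phase: proof of Theorem 2

The hypothesis implies $N_{k+1}\le N_k\log^2N_k$ for large $k$. As $S(\nu)\le(4/\pi)\sqrt\nu$, the terms of $\mathcal S$ with $k\ge k_\xi$ add up to $o(1)$. Also, $S(1)-S(e^{-x})\le x/2$ and $\sum_{k<t}n_{k+1}N_k\le2N_t$, so

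$$0\le\frac{4G}\pi A_t-\sum_{k<t}n_{k+1}S(\nu_k)\le\frac{N_t}\xi. \tag{14}$$

*Lower bound.* We apply (12) with $t=k_\xi$. For scales with $N_{k+1}\le\xi/\log^2\xi$, estimate (13) still holds, and $S(1)\ge S(\nu_k)$.

There remain $O(\log\log\xi)$ scales, whose terms $n_{k+1}$ have product at most $(\log\xi)^C$. Skipping those with $n_{k+1}\le\sqrt{\log\xi}$ loses $o(\log\xi)$. Only $O(1)$ scales are then left.

For each of these, if $h_k\log2N_k$ is small enough, apply Lemma 1(a) and Proposition 2(a) with $\varepsilon=Ch_k\log 2N_k$. Otherwise $n_{k+1}\le C\log\xi$, and we skip the scale. Either way,

$$2g_k\ge n_{k+1}S(\nu_k)-C\sqrt{n_{k+1}\log\xi}.$$

This proves the lower bound in (3).

*Upper bound.* Let $D$ be the maximum of $|d_m(x)|$ at $E_0$ over real $x$ and $m<N_{k_\xi}$. Put $k=k_\xi-1$. If $h_k\log2N_k$ is small enough, Lemma 1(b) and Proposition 2(a) give

$$\log D\le\frac{4G}\pi A_k+n_{k+1}S(\nu_k)+C\mathcal E_{k_\xi}+C\sqrt{n_*\log\xi}.$$

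Otherwise $n_{k+1}\le C\log\xi$, and the same bound follows from Proposition 3. Since $N_k\le\xi\log\xi$, Eq. (14) lets us replace the first two terms by $\mathcal S(\xi)+O(\log\xi)$.

Appendix C shows that longer scales cost only a power of $\xi$:

$$1/\Gamma_K\le\xi^CD. \tag{15}$$

As $\log\xi\le C\mathcal E_{k_\xi}$, this completes the proof. ∎

## IV. Typical incommensurate ratios

**Corollary.** *Let $\zeta=48G/\pi^3$, and let $\xi\to\infty$.*

*(a) For almost every $\beta$, $\log(1/\Gamma)=(1+o(1))\,\mathcal S(\xi)$, and $\Gamma$ vanishes faster than any power of $\xi$.*

*(b) The ratio $\log(1/\Gamma)/(\log\xi\log\log\xi)$ tends to $\zeta$ in Lebesgue measure.*

*(c) For almost every $\beta$, this ratio has lower limit $\zeta$ and upper limit $\infty$.*

*Proof.* We use the following facts from the metric theory of continued fractions. For almost every $\beta$:

- $k^{-1}\log N_k\to\pi^2/(12\log2)$, and $\mathcal E_k=O(k)$ [12].
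- $n_k\le k(\log k)^{3/2}$ eventually, while $n_k\ge k\log k\log\log k$ infinitely often [12].
- $(A_k-\max_{j\le k}n_j)/(k\log k)\to1/\log2$ [13].

In addition, $A_k/(k\log k)\to1/\log2$ in measure [12].

The hypothesis of Theorem 2 therefore holds almost everywhere. For each such $\beta$, the error in (3) is at most a constant times $\log\xi\,(\log\log\xi)^{3/4}$.

Let $k'$ be the largest index with $N_{k'}\le\xi$. By (14),

$$(4G/\pi)A_{k'}-1\le\mathcal S(\xi)\le(4G/\pi)A_{k_\xi}+o(1).$$

Both $k'$ and $k_\xi$ are asymptotic to $(12\log2/\pi^2)\log\xi$. The third fact gives $\mathcal S\ge(\zeta-o(1))\log\xi\log\log\xi$ almost everywhere, which proves (a). Convergence in measure of $A_k/(k\log k)$, together with the monotonicity of $A_k$, proves (b).

By (b), the ratio tends to $\zeta$ almost everywhere along some sequence, so its lower limit is $\zeta$. Taking $\xi=N_k$ along the indices with $n_k\ge k\log k\log\log k$ makes it diverge. ∎

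## V. Conclusion

We have shown that each continued fraction term suppresses the stiffness by the factor $\exp[-n_{k+1}S(e^{-N_k/\xi})]$, up to controlled errors. The function $S$ switches this contribution on as $\xi$ passes $N_k$. For almost every $\beta$, the sum of these contributions describes the whole approach to the transition, including the infinitely many excursions from the law of Ref. [4].

Some questions remain open here. When all terms are small, our errors are comparable to the main term, so the finite exponent of the golden mean is not determined. Theorem 2 leaves out a null set of ratios. We also do not prove the universality between different Hamiltonians observed in Ref. [2].

## Appendix A: Trigonometric sums and products

The methods of this appendix follow work on Sudler products by Lubinsky [14] and by Aistleitner and Borda [15]. We give proofs because we need errors that are uniform in $\beta$.

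**Lemma A1.** *Let $\beta$ be any real number whose expansion begins with $n_1,\dots,n_k$. From at most $N_k$ consecutive points $x_j=x+j\beta$, omit one that is closest to an integer. The remaining points satisfy $|\sum\cot\pi x_j|\le CN_k\ell_k$.*

*Proof.* Consider first a block of exactly $N_t$ points. The function $\cot\pi x$, set to zero for $\|x\|<1/N_t$, has mean zero and variation $O(N_t)$. Comparison with the grid shows that its sum is $O(N_t)$. By separation, the discarded terms other than the closest add $O(N_t)$.

Split a segment shorter than $N_k$ greedily into blocks, with at most $n_{t+1}$ blocks of length $N_t$ for each $t<k$. The blocks of levels up to $t$ contain fewer than $N_{t+1}$ consecutive points, which are therefore $1/(2N_{t+1})$-separated.

It remains to add the closest point of each block. At level $t$, all but the closest of these contribute $O(N_{t+1}\log(1+n_{t+1}))$. This leaves one point per level. Going up through the levels, compare that point with the closest one retained so far, and add the farther of the two to the sum at a cost $O(N_{t+1})$. The point retained at the end is the omitted one. The total is $O(\sum_{t\le k}N_t\log(1+n_t))$. ∎

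By separation, the remaining points also obey

$$\|x_j\|\ge\frac1{4N_k},\qquad \sum\|x_j\|^{-1}\le CN_k\log2N_k,\qquad \sum\|x_j\|^{-2}\le CN_k^2.$$

From now on, $N,\delta,h,\ell$ refer to scale $k$, and

$$B(w)=\prod_{j=0}^{N-1}(1+\omega^jw)=\sum_{l=0}^NB_lw^l.$$

**Lemma A2.** *For $0\le i<N$ and $|w|=1$,*

$$\sigma_i\sigma_{N-1-i}=Ne^{O(h\ell)},\qquad |B(w)-1+(-w)^N|\le2(e^{Ch\ell}-1).$$

*Proof.* At $\beta=M_k/N_k$, we have $\sigma_i\sigma_{N-1-i}=N$ and $B=1-(-w)^N$. Move $\beta$ to its actual value, a distance $\delta/N$ away. Lemma A1 and summation by parts give

$$\partial_\beta\log\sigma_i=\pi\sum_{j\le i}j\cot\pi j\beta=O(N^2\ell).$$

For $B$, write $\omega^jw=-e(x_j)$. The $j$th factor contributes $\pi j(\mathrm i+\cot\pi x_j)B$ to $\partial_\beta B$. The closest point contributes $O(N^2\max|B|)$ by Bernstein's inequality, and the others contribute $O(N^2\ell\max|B|)$ in total. Gronwall's inequality gives the claim. ∎

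**Lemma A3.** *For $m<N_t$, $\ \log\sigma_m=-\sum_{k<t}n_{k+1}\Lambda(m\delta_k)+O(\mathcal E_t)$.*

*Proof.* Write $m=\sum_{k<t}b_kN_k$ greedily. Cut the product into $b_k$ blocks of length $N_k$ for each $k$, longest first.

The blocks of level $k$ start after $J=\sum_{i>k}b_iN_i$ factors. Since $\|J\beta\|\le\sum_{i>k}n_{i+1}\delta_i\le2\delta$, we have $\|J\delta\|\le2h$. Hence $m\delta\equiv b_kh+O(h)\pmod 1$. By Lemma A2, the block numbered $b$, where $0\le b<b_k$, is at most $e^{Ch\ell}(2|\sin\pi bh|+Ch\ell)$.

For $\eta\ge h$, the function $\log(2\sin\pi x+\eta)$ has variation $O(\log(1+n_{k+1}))$ on $[0,1]$. Its integral over any subinterval exceeds that of $\log(2\sin\pi x)$ by $O(\eta\log(2+1/\eta))$. Level $k$ therefore contributes at most

$$-\Lambda(b_kh)/h+C\ell\log(1+n_{k+1}).$$

The modulus of continuity of $\Lambda$ is $O(y\log(2+1/y))$, so the first term may be replaced by $-n_{k+1}\Lambda(m\delta)$. With (4), this gives the upper bound.

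For the lower bound, apply the upper bound to $N_t-1-m$ and use Lemma A2 at scale $t$. The main terms change sign, because $\Lambda$ is odd and $\|N_t\delta_k\|\le h_k$. ∎

## Appendix B: The remainder of the renormalisation step

We prove Proposition 2. Write $B=B^0+f$, where $B^0=1+B_Nw^N$. All maxima are over $|w|=1$. The binomial coefficients in (8) have modulus $|B_l|$. Since $h\ell\le c$, Lemma A2 gives $\max|B|\le C$, $\max|f|\le Ch\ell$, and

$$|B_l|=\frac{|1-\omega^N|}{|1-\omega^l|}\,\frac{\sigma_{N-1}}{\sigma_{l-1}\sigma_{N-l}}\le\frac{C\delta}{\|l\beta\|}\qquad(0<l<N). \tag{B1}$$

### 1. General coupling

Each product of $X$'s and $Y$'s in (8) has modulus $|B(\mu\omega^{-l}W)|\le C$. By (B1), the terms with $0<l<N$ have total norm $O(h\log2N)$. The two end terms differ from $T_{\nu_k}$ by at most $2\max|f|$. This proves (a).

The $\mu$-derivative of each product is bounded by

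$$\max_w\sum_j\left|\frac{B(\mu w)}{1+\mu\omega^jw}\right|\le CN\log2N.$$

Here we used Bernstein's inequality for the closest factor and separation for the rest. So $p_N(H)$ differs from its value at $\mu=1$ by $O(N\log^2(2N)/\xi)$. This is $O(h)$ when $N_{k+1}\le\xi/\log^2\xi$. It remains to prove (b) for $\mu=1$.

### 2. Critical coupling

At $\mu=1$, we have $Y_{-j}=\omega^jW^{-1}X_{-j}$. Also, the binomial coefficient in (8) equals $\omega^{-l(N-l)-l(l-1)/2}B_l$. Put $Z=\omega^{2-N}W^{-1}U^{-2}$, so that $ZW=\omega^{-2}WZ$. Equation (8) becomes

$$p_N(H)=\mathcal W(B,B)\,U^N,\qquad \mathcal W(f,g):=\sum_{i,l}f_ig_l\,\omega^{-il}W^iZ^l,$$

where $f_i$ and $g_l$ denote coefficients. Moreover, $T_1=\mathcal W(B^0,B^0)U^N$.

We have

$$\mathcal W(f,g)=\sum_lg_l\,f(\omega^{-l}W)Z^l=\sum_if_i\,g(\omega^iZ)W^i.$$

Schur's test, in a representation where $W$ or $Z$ is diagonal, gives

$$\|\mathcal W(f,g)\|,\ \|\mathcal W(g,f)\|\le\max_{w,\pm}\sum_l|g_l|\,|f(\omega^{\pm l}w)|. \tag{B2}$$

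The mixed terms $\mathcal W(f,B^0)$ and $\mathcal W(B^0,f)$ are thus $O(h\ell)$. We will show that $\|\mathcal W(f,f)\|\le C(h\ell)^2$ by splitting $f$ into scales.

For $t\le k$ and $w=-e(x)$, let $\rho_t(w)=\min_{0\le i<N_t}\|x+i\beta\|$. For $j\le N_t$,

$$\frac{B(\omega^jw)}{B(w)}=\prod_{i<j}e^{\pm \mathrm i\pi\delta}\left[\cos\pi\delta\pm\sin\pi\delta\,\cot\pi(x+i\beta)\right].$$

By Lemma A1, the factors other than the closest multiply to $1+O(\delta N_t\ell_t)$. The closest is $1+O(\delta/\rho_t)$, while Bernstein's inequality gives $|B(w)|\le C\min(1,N\rho_t)$. The change in $B^0$ is $O(\delta N_t)$.

Define

$$\bar f^{(t)}(w)=\frac1{N_t}\sum_{j<N_t}f(\omega^jw),\qquad f^{(t)}=f-\bar f^{(t)}.$$

Then $f^{(0)}=0$, and the preceding estimates give

$$|f^{(t)}(w)|\le C\delta\left[N_t\ell_t+\min\big(N,1/\rho_t(w)\big)\right]. \tag{B3}$$

The same right side bounds $f^{(t-1)}$. Let $g^{(t)}=f^{(t)}-f^{(t-1)}$. Summing the geometric series in the averages and using (B1) gives

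$$|g_l^{(t)}|\le C\delta\min\left(N_t,\ \frac1{\|l\beta\|},\ \frac1{N_{t-1}\|l\beta\|^2}\right). \tag{B4}$$

Cut the circle of values $l\beta$ into $N_t$ equal arcs. Each arc contains $O(N/N_t)$ of these points, which are $1/(2N)$-separated. The zeros of $\rho_t$ are $1/(2N_t)$-separated. Hence the sum of (B3) at $\omega^{\pm l}w$ over one arc is at most

$$Ch\left[\ell_t+\log(2N/N_t)\right]\le Ch\ell\,(N/N_t)^{1/2}.$$

The maxima of (B4) on the arcs add up to at most $C\delta N_t\log(1+n_t)$. By (B2), the $t$th summand in

$$\mathcal W(f^{(k)},f^{(k)})=\sum_{t=1}^k\left[\mathcal W(g^{(t)},f^{(t)})+\mathcal W(f^{(t-1)},g^{(t)})\right]$$

has norm at most $Ch^2\ell\,(N_t/N)^{1/2}\log(1+n_t)$. The sum is $O(h^2\ell^2)$.

Finally, the moduli of the coefficients of $\bar f^{(k)}$ add up to at most $C\delta N^{-1}\sum_l\|l\beta\|^{-2}\le Ch$. By (B2), the remaining terms $\mathcal W(\bar f^{(k)},f)$ and $\mathcal W(f^{(k)},\bar f^{(k)})$ are $O(h^2\ell)$. ∎

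## Appendix C: Length scales beyond the correlation length

We prove (15) under the hypothesis of Theorem 2, with $\xi$ large and then $K$ large. Regard $u$ as a function on the grid of phases $j\beta$ modulo 1. Normalise it so that $\max u=u(x_0)=1$, and put $\Omega=1/\min u$. By (6), it suffices to bound $\max r$.

### 1. Smoothness of the ground state

Let $\varpi(y)$ be the largest difference of $u^2$ between grid points at distance at most $y$. Take $N_t\ge\xi$, and let $\Sigma_i$ be the sum of $r_l$ over the $N_t$ bonds starting at $i$.

Any two such segments can be matched point by point within distance $3/N_t$. Since $r\ge1$, the ratio of $\Sigma_i$ to its maximum $\bar\Sigma$ is $1-O(\Omega^4\varpi(3/N_t))$. By (5), the function $d_{N_t-1}/\bar\Sigma$ differs from $u^2$ on the grid by $O(\Omega^4\varpi(3/N_t))$, and lies between 0 and 1 there. For $t=K$, it equals $u^2$.

Truncate its Fourier series using Proposition 3. This gives a trigonometric polynomial $f_t$ of degree at most $C\xi(\log N_t)^{4/3}$, with

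$$|f_t-u^2|\le C\Omega^4\varpi(3/N_t)+1/N_t \tag{C1}$$

on the grid. The first term is absent for $t=K$. The degree is much smaller than $N_K$, so Bernstein's inequality gives $|f_t|\le4$ on the whole circle.

We claim that $\varpi(y)\le\sqrt y$ for $y\le y_0=(\xi\Omega)^{-12}$. This is trivial for $y<1/N_K$. Otherwise, assume it for $y^2$. Take the least $t$ with $N_t\ge3/y^2$, or $t=K$ if there is none. Then (C1) and Bernstein's inequality give

$$\varpi(y)\le Cy\left[\xi\log^{4/3}(1/y)+\Omega^4\right]\le\sqrt y.$$

The claim follows by induction. Now use (C1) with the least $t$ such that $N_t\ge3/y_0$, or with $t=K$ if there is none. We obtain a polynomial $f$ of degree at most $\mathcal N=C\xi\log^{4/3}(\xi\Omega)$, with $|f-u^2|\le1/\xi$ on the grid.

In particular, $u^2\ge1/2$ within $c/\mathcal N$ of $x_0$. Let $N_s$ be the first denominator above $C\mathcal N$, or $N_K$ if there is none. Every bond lies between two such sites at most $N_s$ apart, so (5) gives $\max r\le2\mathcal D_s$.

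The eigenvalue equation bounds the ratio of neighbouring values of $u$ by 6, so $\Omega^2\le6\max r$. Therefore

$$\log\Omega\le C(\log\xi+\log\log\xi\Omega)^{4/3}.$$

This implies $\log\Omega\le C(\log\xi)^{4/3}$, and hence

$$\mathcal N\le C\xi(\log\xi)^{16/9}.$$

### 2. Comparison with the scale $N_{k_\xi}$

We need a standard minimum-modulus estimate. Let $g$ be a trigonometric polynomial of degree at most $n/\rho$, where $n\ge1$, and suppose that $|g(x_1)|\ge\frac18\max|g|$. Then there is a set $\mathcal Z$ of $O(n)$ points such that, for $0<\eta<1$,

$$|g(x)|\ge(c\eta)^{Cn}\max|g|\quad\text{if }|x-x_1|\le\rho\text{ and }\operatorname{dist}(x,\mathcal Z)\ge\eta\rho. \tag{C2}$$

Indeed, $|g|\le e^{Cn}|g(x_1)|$ on the complex disc of radius $4\rho$ about $x_1$. Jensen's formula gives $O(n)$ zeros within radius $2\rho$; let $\mathcal Z$ consist of their real parts. Dividing out their Blaschke product and applying Harnack's inequality gives (C2).

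Put $N=N_{k_\xi}$, $\rho=2/N$, $\eta=(\log\xi)^{-6}$ and $n=C(\log\xi)^{7/9}$. Then $\mathcal N\rho\le n$, and the factor in (C2) is $\xi^{-o(1)}$. Apply (C2) to $f$ at $x_0$.

Call a site a *visit* if its phase is within $\rho$ of $x_0$. Call a visit *good* if its phase is also at distance at least $\eta\rho$ from $\mathcal Z$. Any $N$ consecutive sites contain a visit, and $u^2\ge1/\xi$ at good visits.

Let $L=(|\mathcal Z|+1)N$. The first denominator above $L$ is at most $CN\log^3\xi$. The phases of $L$ consecutive sites are therefore more than $2\eta\rho$ apart, so each point of $\mathcal Z$ spoils at most one of their visits. Thus any $L$ consecutive sites contain a good visit, and (5) gives

$$\max r\le\xi\max_{m<2L}\max_x|d_m(x)|. \tag{C3}$$

Fix $m<2L$, and apply (C2) to $d_m$ at its maximum $x_1$, with $n$ replaced by $Cn$. We choose a grid point $x$ within $\rho$ of $x_1$ such that:

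- (C2) applies to $d_m$ at $x$;
- all visits among the phases $x+j\beta$, $-N\le j\le m+N+1$, are good.

Only $O(n)$ values of $j$ can give visits. These conditions therefore exclude $O(n^2)$ intervals of length $2\eta\rho$, whose total length is $o(\rho)$. Such a grid point exists once $K$ is large.

Each bond entering $d_m(x)$ in (5) now lies between good visits at most $N$ apart, so it has $r_l\le\xi D$. Hence $d_m(x)\le2L\xi D$, and (C2) gives $\max|d_m|\le2L\xi^2D$. Since $L\le\xi^2$, Eq. (C3) proves (15). ∎
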